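\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[linktocpage]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\sR}{\mathscr{R}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\lap}{\Delta}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}
\title[The structure theorem for Einstein AH structures]{A short proof of the structure theorem for Einstein AH structures with self-conjugate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
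Einstein AH structures include both Einstein Weyl structures and the geometry induced on affine hyperspheres. A theorem of D. Fox sorts the Riemannian ones with self-conjugate curvature into four classes and bounds their cubic torsion. It is proved here directly from the definitions, by means of a divergence identity, two Bochner formulas, and an integration by parts. The refined Kato inequalities, the Cheng-Yau estimate, and the theorems of Eastwood-Tod and Hamilton used in the original proof are not needed. Two subsidiary clauses of the original statement are shown to be false and are corrected. It is also shown that under the hypotheses of the theorem a structure which is not exact is always Weyl.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction and overview of results}
When the affine metric of a convex affine hypersphere is complete, the cubic form is controlled by the affine mean curvature. It vanishes in the elliptic and parabolic cases, and in the hyperbolic case it is small enough that the metric has non-positive Ricci curvature. This is due to E. Calabi, \cite{Calabi}. Compact Einstein Weyl manifolds are also governed by the sign of a scalar curvature, as is known from the work of P. Gauduchon, K.~P. Tod, D. Calderbank, and others, \cite{Gauduchon-weyl, Tod, Calderbank}. In \cite{Fox}, D. Fox introduced Einstein AH structures, which contain both geometries. The main structural result of that paper, its Theorem $6.7$, extends the two pictures simultaneously. The aim here is to give a short proof of it.

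\subsubsection{}
The definitions are recalled in section \ref{ahsection}. Relative to a metric $h$ in its conformal class, an AH structure is described by a one-form $\ga$ and a trace-free symmetric cubic tensor $L$. Write $\rho$ for the scalar curvature of the AH structure, and $\sR_{ij}$, $s$, and $\sW_{ijkl}$ for the Ricci, scalar, and conformal Weyl curvatures of $h$. (In \cite{Fox}, $\rho$ and $s$ are written $\mathsf{R}_{h}$ and $\sR_{h}$.) Let $L_{ij} = L_{ipq}L_{j}{}^{pq}$, and let $C_{ijkl}$ be the trace-free part of $2L_{k[i}{}^{p}L_{j]lp}$. A circle over a symmetric two-tensor indicates its trace-free part.

\begin{theorem}\label{maintheorem}
Let $M$ be a connected manifold of dimension $n \geq 3$ carrying a Riemannian Einstein AH structure with self-conjugate curvature. If $M$ is compact let $h$ be a Gauduchon metric. Otherwise assume that the structure is exact and that $h$ is a complete distinguished metric. Assume $C^{ijkl}\sW_{ijkl} \geq 0$, which is no restriction when $n = 3$. Then exactly one of the following holds.
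\begin{enumerate}
\item $\rho > 0$. The structure is Einstein Weyl, and if it is closed it is exact.
\item $\rho \equiv 0$. The structure is closed and Einstein Weyl. If it is not exact, the universal cover of $(M, h)$ is a Riemannian product $\rea \times N$, in which $(N, g)$ is simply connected and Einstein with positive scalar curvature, and is a round sphere if $n \leq 4$. The structure induced on $N$ is exact Einstein Weyl, has positive scalar curvature, and has $g$ as a distinguished metric.
\item $\rho$ is a negative constant and the structure is exact, so that its weighted scalar curvature is parallel. Moreover $s \leq 0$ and
\begin{align}\label{riccibound}
\sR_{ij} \leq \tfrac{(n-2)(n+1)}{4n(n+2)}|L|^{2}h_{ij} \leq -\tfrac{(n-2)(n+1)}{n(n+2)}\rho\, h_{ij}.
\end{align}
The function $s$ has a zero if and only if it vanishes identically, that is, if and only if $|L|^{2}$ is the constant $-4\rho$. In that case $L$ is $h$-parallel, $C^{ijkl}\sW_{ijkl} = 0$, and $4\sR_{ij} = \mathring{L}_{ij} = 0$.
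\item $n = 3$, $\rho$ takes both positive and non-positive values, the structure is not closed, and $s \leq 5|\ga|^{2}$.
\end{enumerate}
Suppose $[h]$ is locally conformally flat. Then in case $(1)$ the structure is exact and $h$ has constant positive sectional curvature. In case $(2)$ either the structure is exact and $h$ is flat, or it is not exact and $N$ is a round sphere.

Suppose the structure is conjugate projectively flat. Then case $(4)$ is impossible, and in case $(1)$ the structure is exact and $h$ has constant positive sectional curvature.
\end{theorem}

Two clauses of Theorem $6.7$ of \cite{Fox} are false as printed, and Theorem \ref{maintheorem} gives their correct forms. In case $(3)$ it is asserted there that $s = 0$ whenever $|L|^{2}$ is constant; hyperbolic manifolds show that the value of the constant matters. In case $(2)$ it is asserted that conformal flatness forces exactness; this fails on $S^{1}\times S^{n-1}$. The counterexamples are checked in section \ref{examplesection}. Every other assertion of the original is contained in Theorem \ref{maintheorem}. The statements that one zero of $s$ suffices and that $h$ is then Ricci flat are additions. So is Corollary \ref{nonexactcorollary}, which shows that $L$ vanishes in case $(4)$ as well.

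\subsubsection{}
The proof in \cite{Fox} is the end of a long development. It draws on the decomposition of the curvature into irreducible parts, with their invariance properties and Bianchi identities; a Bochner theory for harmonic one-forms; Stein-Weiss operators and refined Kato inequalities for symmetric tensors; the pointwise estimate of Cheng and Yau, \cite{Cheng-Yau}, with its argument at the cut locus; the theorem of Eastwood and Tod, \cite{Eastwood-Tod}; and Hamilton's theorem on three-manifolds. The later paper \cite{Fox-coupled} treats the scalar curvature bound when $\ga = 0$ for tensors of any rank, again by refined Kato inequalities and the method of Cheng and Yau. The proof given here replaces all of this by three observations.
\begin{itemize}
\item When the curvature is self-conjugate, the contracted Bianchi identity of $h$ exhibits $|D_{(i}\ga_{j)}|^{2} + \tfrac{1}{4}|\ga^{p}L_{pij}|^{2}$ as a divergence. This one identity shows that $\ga$ is Killing, that $L$ is a Codazzi tensor, and that $\rho + n(n-4)|\ga|^{2}$ is constant (Lemma \ref{killinglemma}).
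\item The excess $v$ of $\tfrac{1}{4}|L|^{2}$ over its claimed bound satisfies $\lap v \geq cv^{2}$ where it is positive. A single integration by parts, in which the exponent equals the radius of the ball, shows that $v \leq 0$ (Lemma \ref{liouvillelemma}). No Kato inequality enters, and the distance function is used only as a Lipschitz function.
\item Once $\ga$ is Killing, the statements about conformal and projective flatness are linear algebra in one tangent space (Lemma \ref{flatlemma}).
\end{itemize}
Several intermediate results of \cite{Fox} hold without self-conjugacy or for tensors of any rank. No attempt is made to recover that generality.

\subsubsection{}
The formulas of sections \ref{ahsection}--\ref{growthsection} mostly have counterparts in \cite{Fox}, but all are derived here. For $L = 0$ the proof of Lemma \ref{killinglemma} is Tod's, \cite{Tod}; see also section $2.3$ of \cite{Bonneau}. Fox remarks that Tod's argument can be carried over to Einstein AH structures at the cost of involved computations, and takes another route. The point here is that self-conjugacy makes those computations short. The use of the maximum principle in Lemma \ref{signlemma} follows \cite{Calderbank} and \cite{Fox}. For Einstein Weyl structures the splitting in case $(2)$ is due to Gauduchon, \cite{Gauduchon-weyl}, and the first part of Lemma \ref{flatlemma} is the compact case of the theorem of \cite{Eastwood-Tod}. Lemma \ref{simonslemma} is an identity of the kind introduced by Calabi and by J. Simons, \cite{Simons}. For trace-free statistical structures of constant curvature, B. Opozda combines such an identity with Yau's maximum principle, \cite{Opozda}. The statement of Lemma \ref{liouvillelemma} is known, and so is the idea of proving such statements from volume growth; see K. Takegoshi, \cite{Takegoshi}, and compare \cite{Pigola-Rigoli-Setti}.

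\section{AH structures and their curvature}\label{ahsection}

\subsection{Preliminaries}
\subsubsection{}
Throughout, $M$ is connected of dimension $n \geq 3$. Indices are raised and lowered with a Riemannian metric $h$, which also identifies vectors with one-forms. Its Levi-Civita connection is $D$, $\lap = D^{p}D_{p}$, norms are complete contractions, and integrals are taken with respect to the Riemannian measure. The curvature conventions are $2\nabla_{[i}\nabla_{j]}X^{k} = R_{ijp}{}^{k}X^{p}$ and $R_{ij} = R_{pij}{}^{p}$. The curvature of $D$ decomposes as
\begin{align}\label{decomposition}
&\sR_{ijkl} = \sW_{ijkl} + h_{il}P_{jk} + h_{jk}P_{il} - h_{ik}P_{jl} - h_{jl}P_{ik},& &\sR_{ij} = (n-2)P_{ij} + P_{p}{}^{p}h_{ij},
\end{align}
in which $P$ is the Schouten tensor and $P_{p}{}^{p} = s/(2(n-1))$. If $h$ is locally conformally flat then $\sW = 0$ and $D_{[i}P_{j]k} = 0$.

\subsubsection{}
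Besides the de Rham splitting theorem and the classification of simply connected space forms, three general facts are quoted.
\begin{itemize}
\item (Gauduchon, \cite{Gauduchon}.) Given a one-form $\ga$ on a compact Riemannian manifold, there is a function $u$ such that $\ga + du$ is co-closed with respect to $e^{2u}h$.
\item (Hopf, Theorem $3.5$ of \cite{Gilbarg-Trudinger}.) If $\lap u \leq qu$ for a continuous function $q \geq 0$, and $u$ attains a non-positive minimum, then $u$ is constant.
\item (Bishop.) On a complete manifold with Ricci curvature bounded below there is $b$ such that a ball of radius $r \geq 1$ has volume at most $e^{br}$.
\end{itemize}
The first only provides the metric named in the statement of Theorem \ref{maintheorem}.

\subsection{Definitions}
A Riemannian \textbf{AH structure} is a pair $([\nabla], [h])$, comprising a projective structure and a Riemannian conformal structure, such that some torsion-free $\nabla \in [\nabla]$ satisfies
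\begin{align}\label{ah}
\nabla_{i}h_{jk} = 2\ga_{i}h_{jk} + L_{ijk},
\end{align}
with $L$ completely symmetric and trace-free. This $\nabla$ is the \textbf{aligned representative}, and $L_{ij}{}^{k}$ is the \textbf{cubic torsion}. Replacing $h$ by $e^{2u}h$ replaces $\ga$ by $\ga + du$ and leaves $L_{ij}{}^{k}$ unchanged. The structure is \textbf{Weyl} if $L = 0$, and \textbf{closed} if $d\ga = 0$. It is \textbf{exact} if $\ga = 0$ for some $h \in [h]$, which is then called \textbf{distinguished}. A metric for which $D^{p}\ga_{p} = 0$ is a \textbf{Gauduchon metric}. The structure induced on a submanifold is obtained by pulling back $h$, $\ga$, and $L$.

The \textbf{conjugate} structure has aligned representative $\bar{\nabla} = \nabla + L_{ij}{}^{k}$. The curvature is \textbf{self-conjugate} if $\nabla$ and $\bar{\nabla}$ have the same curvature tensor. The structure is \textbf{conjugate projectively flat} if $\bar{\nabla}$ is projectively flat.

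Let $R_{ijk}{}^{l}$ be the curvature of $\nabla$ and put $\rho = h^{ij}R_{ij}$. The \textbf{weighted scalar curvature} is the density $R = \rho|\det h|^{1/n}$, which does not depend on $h$. For a distinguished metric, $R$ is $\nabla$-parallel if and only if $\rho$ is constant. The structure is \textbf{Einstein} if the symmetric parts of $R_{ij}$ and $R_{ip}{}^{p}{}_{j}$ are multiples of $h_{ij}$ and $\nabla_{i}\rho + 2\ga_{i}\rho = n\,h^{pq}\nabla_{q}(d\ga)_{ip}$. Of these conditions the proof uses only
\begin{align}\label{einstein}
R_{(ij)} = \tfrac{1}{n}\rho\, h_{ij}.
\end{align}

\subsection{Consequences of self-conjugacy}
It is convenient to put
\begin{align*}
&A_{ijk} = \tfrac{1}{2}L_{ijk},& &a_{ij} = \ga^{p}A_{pij},& &B_{ij} = A_{ipq}A_{j}{}^{pq},& &\si_{ij} = D_{(i}\ga_{j)}.
\end{align*}
Let $A_{X}$ be the symmetric endomorphism $X^{i}A_{ij}{}^{k}$, and let $\Ga_{X}Y = \ga(X)Y + \ga(Y)X - \lb X, Y\ra \ga$. A torsion-free connection is determined by its action on $h$, so \eqref{ah} gives $\nabla = D - \Ga - A$ and $\bar{\nabla} = D - \Ga + A$.

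\begin{lemma}\label{curvaturelemma}
If the curvature is self-conjugate, then $R(X, Y) + d\ga(X, Y)\Id$ is skew-symmetric for all $X$ and $Y$, and
\begin{align}
\label{codazzi} D_{i}A_{jkl} - D_{j}A_{ikl} &= h_{il}a_{jk} + h_{ik}a_{jl} - h_{jl}a_{ik} - h_{jk}a_{il},\\
\label{ricci} R_{(ij)} &= \sR_{ij} - B_{ij} + (n-2)(\si_{ij} + \ga_{i}\ga_{j} - |\ga|^{2}h_{ij}) + (D^{p}\ga_{p})h_{ij}.
\end{align}
\end{lemma}
\begin{proof}
The curvature of $D - T$ is $\sR(X, Y) - (D_{X}T)_{Y} + (D_{Y}T)_{X} + [T_{X}, T_{Y}]$. Take $T = \Ga \pm A$. Self-conjugacy means that the terms linear in $A$ cancel, that is
\begin{align*}
(D_{X}A)_{Y} - (D_{Y}A)_{X} = [\Ga_{X}, A_{Y}] - [\Ga_{Y}, A_{X}].
\end{align*}
This is \eqref{codazzi}, because in
\begin{align*}
[\Ga_{X}, A_{Y}]Z = a(Y, Z)X + \lb X, Z\ra A_{Y}\ga - A(X, Y, Z)\ga - \ga(Z)A_{X}Y
\end{align*}
the last two terms are symmetric in $X$ and $Y$. What remains of the curvature is
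\begin{align*}
R(X, Y) = \sR(X, Y) - (D_{X}\Ga)_{Y} + (D_{Y}\Ga)_{X} + [\Ga_{X}, \Ga_{Y}] + [A_{X}, A_{Y}].
\end{align*}
Since $\Ga_{X} - \ga(X)\Id$ is skew-symmetric and $A_{X}$ is symmetric, the first claim follows. As $A$ is trace-free, the Ricci trace is
\begin{align*}
R_{jk} = \sR_{jk} - D_{i}\Ga_{jk}{}^{i} + D_{j}\Ga_{ik}{}^{i} + \Ga_{ip}{}^{i}\Ga_{jk}{}^{p} - \Ga_{jp}{}^{i}\Ga_{ik}{}^{p} - B_{jk}.
\end{align*}
Substituting $\Ga_{ik}{}^{i} = n\ga_{k}$ and $\Ga_{jp}{}^{i}\Ga_{ik}{}^{p} = (n+2)\ga_{j}\ga_{k} - 2|\ga|^{2}h_{jk}$ and symmetrizing gives \eqref{ricci}.
\end{proof}

\section{The Gauduchon metric and the sign of the scalar curvature}\label{scalarsection}
From now on the AH structure and the metric $h$ are as in Theorem \ref{maintheorem}. The hypothesis on $C^{ijkl}\sW_{ijkl}$ is not needed until Corollary \ref{boundcorollary}. Thus $D^{p}\ga_{p} = 0$, and either $M$ is compact or $\ga = 0$. The structure is exact if and only if $\ga = 0$, since on a compact manifold a co-closed exact one-form vanishes. By \eqref{einstein} and \eqref{ricci},
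\begin{align}
\label{ric} \sR_{ij} &= B_{ij} + \tfrac{1}{n}\rho\, h_{ij} - (n-2)(\si_{ij} + \ga_{i}\ga_{j} - |\ga|^{2}h_{ij}),\\
\label{scal} s &= \rho + |A|^{2} + (n-1)(n-2)|\ga|^{2}.
\end{align}

\subsection{A divergence identity}
\begin{lemma}\label{killinglemma}
The tensors $\si$ and $a$ vanish, and $\ka = \rho + n(n-4)|\ga|^{2}$ is constant.
\end{lemma}
\begin{proof}
Tracing \eqref{codazzi} in $il$ gives $D^{i}A_{ijk} = na_{jk}$. Contracting \eqref{codazzi} with $A^{ikl}$ gives $A^{ikl}D_{i}A_{jkl} = \tfrac{1}{2}D_{j}|A|^{2} - 2B_{jp}\ga^{p}$. Together these show
\begin{align*}
D^{i}\left(B_{ij} - \tfrac{1}{2}|A|^{2}h_{ij}\right) = (n-2)B_{jp}\ga^{p}.
\end{align*}
By \eqref{ric} and \eqref{scal} the Einstein tensor of $h$ is
\begin{align*}
\sR_{ij} - \tfrac{1}{2}s\,h_{ij} = B_{ij} - \tfrac{1}{2}|A|^{2}h_{ij} - (n-2)\left(\si_{ij} + \ga_{i}\ga_{j} + \tfrac{1}{2}|\ga|^{2}h_{ij} + \tfrac{1}{2n}\ka h_{ij}\right).
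\end{align*}
It is divergence free, and $D^{i}(\ga_{i}\ga_{j} + \tfrac{1}{2}|\ga|^{2}h_{ij}) = 2\ga^{i}\si_{ij}$, so
\begin{align}\label{bianchi}
D^{i}\si_{ij} + 2\ga^{i}\si_{ij} + \tfrac{1}{2n}D_{j}\ka = B_{jp}\ga^{p}.
\end{align}
Contract this with $\ga^{j}$. Since $2\ga^{i}\ga^{j}\si_{ij} = \ga^{i}D_{i}|\ga|^{2}$ and $\ga$ is co-closed, the result is
\begin{align*}
D^{i}\left(\si_{ij}\ga^{j} + \left(|\ga|^{2} + \tfrac{1}{2n}\ka\right)\ga_{i}\right) = |\si|^{2} + |a|^{2}.
\end{align*}
If $M$ is compact, integration gives $\si = 0$ and $a = 0$. Otherwise these hold because $\ga = 0$. Now \eqref{bianchi} reads $d\ka = 0$.
\end{proof}

\subsection{The sign of the scalar curvature}
By Lemma \ref{killinglemma}, $\ga$ is a Killing field, so the structure is closed if and only if $D\ga = 0$. The Ricci identity and \eqref{ric} give $\lap\ga_{i} = -D^{p}D_{i}\ga_{p} = -\sR_{ip}\ga^{p} = -\tfrac{1}{n}\rho\ga_{i}$, and hence
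\begin{align}\label{bochner}
\tfrac{1}{2}\lap|\ga|^{2} = |D\ga|^{2} - \tfrac{1}{n}\rho|\ga|^{2}.
\end{align}

\begin{lemma}\label{signlemma}
If the structure is exact, $\rho$ is constant. If it is closed but not exact, $\rho \equiv 0$. If it is not closed, $\rho$ is positive somewhere, and is positive everywhere when $n \geq 4$.
\end{lemma}
\begin{proof}
In the first case $\rho = \ka$. In the second, $\ga$ is parallel and non-zero, and \eqref{bochner} gives $\rho \equiv 0$. In the third, $M$ is compact and \eqref{bochner} gives $\int \rho|\ga|^{2} = n\int|D\ga|^{2} > 0$. If moreover $n \geq 4$, then
\begin{align*}
\lap\rho = -n(n-4)\lap|\ga|^{2} \leq 2(n-4)|\ga|^{2}\rho.
\end{align*}
Were the minimum of $\rho$ non-positive, Hopf's maximum principle would make $\rho$ a non-positive constant, which it is not.
\end{proof}

\subsection{Conformal and projective flatness}
By \eqref{decomposition}, \eqref{ric}, and Lemma \ref{killinglemma} there is a function $f$ such that
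\begin{align}\label{schouten}
P_{ij} = \tfrac{1}{n-2}B_{ij} - \ga_{i}\ga_{j} + fh_{ij}.
\end{align}

\begin{lemma}\label{flatlemma}
\begin{enumerate}
\item If $A = 0$ and $[h]$ is locally conformally flat, the structure is closed.
\item If the structure is conjugate projectively flat, it is closed. If in addition $A = 0$ and $\ga = 0$, then $h$ has constant sectional curvature.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$. Let $\om_{ij} = D_{i}\ga_{j}$, a two-form. By \eqref{schouten} the equation $D_{[i}P_{j]k} = 0$ reads
\begin{align*}
df(X)\lb Y, Z\ra - df(Y)\lb X, Z\ra = 2\om(X, Y)\ga(Z) + \ga(Y)\om(X, Z) - \ga(X)\om(Y, Z).
\end{align*}
At a point where $\ga \neq 0$, let $X$ be orthogonal to $\ga$. Taking for $Y = Z$ a unit vector orthogonal to $X$ and $\ga$ shows $df(X) = 0$. Taking $Z = \ga$ then gives
\begin{align*}
2|\ga|^{2}\om(X, Y) + \ga(Y)\om(X, \ga) = 0 \qquad \text{for all } Y.
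\end{align*}
For $Y = \ga$ this says $\om(X, \ga) = 0$, and so $\om(X, Y) = 0$ for all $Y$. A two-form whose kernel contains a hyperplane is zero. Thus $D\ga$ vanishes on the closure of the set where $\ga \neq 0$, and it vanishes trivially elsewhere.

$(2)$. The curvature of $\nabla$ is that of the projectively flat connection $\bar{\nabla}$, so for some two-tensor $T$ it has the form
\begin{align*}
&R(X, Y)Z = T(Y, Z)X - T(X, Z)Y - t(X, Y)Z,& &t(X, Y) = T(X, Y) - T(Y, X).
\end{align*}
By Lemma \ref{curvaturelemma}, $\lb R(X, Y)Z, Z\ra = -d\ga(X, Y)$ for every unit vector $Z$. Choosing $Z$ orthogonal to $X$ and $Y$ gives $t = d\ga$. Summing over an orthonormal basis gives $(n+1)t = n\,d\ga$. Hence $t = d\ga = 0$. If also $A = 0$ and $\ga = 0$, then $\nabla = D$ and $(n-1)T_{ij} = R_{ij} = \tfrac{1}{n}\rho h_{ij}$ with $\rho$ constant, so the sectional curvature is constant.
\end{proof}

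\section{Bounds on the cubic torsion}\label{growthsection}

\subsection{The Laplacian of the norm of the cubic torsion}
\begin{lemma}\label{simonslemma}
With $c = \tfrac{n+1}{n(n-1)}$,
\begin{align}\label{simons}
\tfrac{1}{2}\lap|A|^{2} = |DA|^{2} + \tfrac{1}{4}C^{ijkl}\sW_{ijkl} + \tfrac{n+2}{n-2}|\mathring{B}|^{2} + \tfrac{n+2}{n}|\ga|^{2}|A|^{2} + c\,s|A|^{2}.
\end{align}
\end{lemma}
\begin{proof}
Since $a = 0$, \eqref{codazzi} says that $DA$ is completely symmetric, so $D^{p}A_{pjk} = 0$. By the Ricci identity,
\begin{align*}
\lap A_{ijk} = D^{p}D_{i}A_{pjk} = \sR_{i}{}^{q}A_{qjk} - \sR_{pijq}A^{pq}{}_{k} - \sR_{pikq}A^{pq}{}_{j}.
\end{align*}
The tensor $K_{ijkl} = A_{ikp}A_{jl}{}^{p} - A_{jkp}A_{il}{}^{p}$ has the symmetries of a metric curvature tensor. Its Ricci trace is $B$ and its trace-free part is $\tfrac{1}{4}C$. Contracting the last display with $A^{ijk}$ and using \eqref{decomposition} gives
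\begin{align*}
\lb A, \lap A\ra &= K^{ijkl}\sR_{ijkl} + B^{ij}\sR_{ij} = \tfrac{1}{4}C^{ijkl}\sW_{ijkl} + (n+2)B^{ij}P_{ij} + P_{p}{}^{p}|A|^{2}\\
&= \tfrac{1}{4}C^{ijkl}\sW_{ijkl} + (n+2)\mathring{B}^{ij}P_{ij} + c\,s|A|^{2}.
\end{align*}
Finally, \eqref{schouten} and $B_{ij}\ga^{j} = 0$ give $\mathring{B}^{ij}P_{ij} = \tfrac{1}{n-2}|\mathring{B}|^{2} + \tfrac{1}{n}|\ga|^{2}|A|^{2}$.
\end{proof}

\subsection{An integral estimate}
\begin{lemma}\label{liouvillelemma}
Let $v$ be a smooth function on a complete Riemannian manifold with Ricci curvature bounded below. If $\lap v \geq \lambda v^{2}$ wherever $v > 0$, for a constant $\lambda > 0$, then $v \leq 0$.
\end{lemma}
\begin{proof}
Suppose $v(o) > 0$, and let $r$ be the distance from $o$. For $p \geq 4$ put $w = \max\{v, 0\}$ and $\eta = \max\{1 - r/p, 0\}$, so that $p|d\eta| \leq 1$ almost everywhere. Integrate by parts against the compactly supported Lipschitz function $w^{p-2}\eta^{2p}$, and maximize the resulting quadratic in $\eta|dv|$:
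\begin{align*}
\lambda\int w^{p}\eta^{2p} &\leq \int w^{p-2}\eta^{2p}\lap v \leq \int w^{p-3}\eta^{2p-2}\left(2w\eta|dv| - (p-2)\eta^{2}|dv|^{2}\right)\\
&\leq \tfrac{1}{p-2}\int w^{p-1}\eta^{2p-2}.
\end{align*}
The function $\phi_{p} = w\eta^{2}$ is supported in the ball of radius $p$. H\"older's inequality and Bishop's bound therefore give $\lambda(p-2)\|\phi_{p}\|_{p}^{p} \leq \int\phi_{p}^{\,p-1} \leq e^{b}\|\phi_{p}\|_{p}^{p-1}$, so $\|\phi_{p}\|_{p} \to 0$ as $p \to \infty$. On the other hand, there are $\epsilon > 0$ and a small ball $U$ about $o$ on which $\phi_{p} \geq \epsilon$ for all $p \geq 4$. Hence $\|\phi_{p}\|_{p} \geq \epsilon\vol(U)^{1/p} \to \epsilon$, a contradiction.
\end{proof}

\begin{corollary}\label{boundcorollary}
Under the hypotheses of Theorem \ref{maintheorem}, $|A|^{2} \leq m$, where $m = \max\{0, -\inf\rho\}$.
\end{corollary}
\begin{proof}
Either $M$ is compact, or $\rho$ is constant and $\sR_{ij} \geq \tfrac{1}{n}\rho h_{ij}$ by \eqref{ric}. In both cases $m$ is finite and the Ricci curvature is bounded below. Let $v = |A|^{2} - m$. Then $|A|^{2} \geq v$, and $s \geq v$ by \eqref{scal}. So \eqref{simons} gives $\lap v \geq 2cv^{2}$ wherever $v > 0$, and Lemma \ref{liouvillelemma} applies.
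\end{proof}

Passing from the scalar curvature to the Ricci curvature requires an algebraic inequality.
\begin{lemma}\label{algebralemma}
$B_{ij} \leq \tfrac{n}{n+2}|A|^{2}h_{ij}$.
\end{lemma}
\begin{proof}
In an arbitrary orthonormal basis, with Greek indices running from $2$ to $n$, put
\begin{align*}
&t_{0} = A_{111}^{2},& &t_{1} = \textstyle\sum A_{11\alpha}^{2},& &t_{2} = \textstyle\sum A_{1\alpha\beta}^{2},& &t_{3} = \textstyle\sum A_{\alpha\beta\delta}^{2}.
\end{align*}
As $A_{11i} = -\sum_{\beta}A_{i\beta\beta}$, the Cauchy-Schwarz inequality gives $t_{0} \leq (n-1)t_{2}$ and $t_{1} \leq (n-1)t_{3}$. Since $|A|^{2} = t_{0} + 3t_{1} + 3t_{2} + t_{3}$ and $B_{11} = t_{0} + 2t_{1} + t_{2}$,
\begin{equation*}
n|A|^{2} - (n+2)B_{11} = 2\left((n-1)t_{2} - t_{0}\right) + (nt_{3} - t_{1}) + (n-3)t_{1} \geq 0. \qedhere
\end{equation*}
\end{proof}

\subsection{Proof of the structure theorem}
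\begin{proof}[Proof of Theorem \ref{maintheorem}]
By Lemma \ref{signlemma}, $\rho$ behaves in exactly one of the four ways listed, and the assertions about closedness, exactness, and the dimension in $(1)$--$(4)$ hold.

In cases $(1)$ and $(2)$, $m = 0$, so $A = 0$ by Corollary \ref{boundcorollary} and the structure is Weyl. If in case $(2)$ it is not exact, then $\ga$ is parallel and non-zero. The universal cover splits as $\rea \times N$, with $N$ complete, simply connected, and orthogonal to $\ga$. By \eqref{ric} the metric $g$ of $N$ has Ricci tensor $(n-2)|\ga|^{2}g$. An Einstein metric in dimension $2$ or $3$ has constant curvature, so $N$ is a round sphere if $n \leq 4$. Both $\ga$ and $L$ pull back to zero on $N$. The induced structure is therefore that of the Levi-Civita connection of $g$, and has the stated properties.

In case $(3)$, $\ga = 0$ and $|A|^{2} \leq m = -\rho$. Hence $s = \rho + |A|^{2} \leq 0$, and by \eqref{ric} and Lemma \ref{algebralemma},
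\begin{align*}
\sR_{ij} = B_{ij} + \tfrac{1}{n}\rho\, h_{ij} \leq \left(\tfrac{n}{n+2} - \tfrac{1}{n}\right)|A|^{2}h_{ij} = \tfrac{(n-2)(n+1)}{n(n+2)}|A|^{2}h_{ij}.
\end{align*}
As $\tfrac{1}{4}|L|^{2} = |A|^{2} \leq -\rho$, this is \eqref{riccibound}. By \eqref{simons} the non-negative function $-s$ satisfies $\lap(-s) \leq 2c|A|^{2}(-s)$, so by Hopf's maximum principle it vanishes identically if it has a zero. Then $|A|^{2} = -\rho$ is constant, and the non-negative terms on the right of \eqref{simons} all vanish. Thus $DA = 0$, $C^{ijkl}\sW_{ijkl} = 0$, and $4\sR_{ij} = 4\mathring{B}_{ij} = \mathring{L}_{ij} = 0$.

In case $(4)$, $\ka = \rho - 3|\ga|^{2} \leq \rho$ and $\inf\rho \leq 0$. Hence $|A|^{2} \leq -\inf\rho \leq -\ka$, and \eqref{scal} gives $s = \ka + |A|^{2} + 5|\ga|^{2} \leq 5|\ga|^{2}$.

Suppose $[h]$ is locally conformally flat. In case $(1)$ the structure is closed by Lemma \ref{flatlemma}, and hence exact. For an exact structure in case $(1)$ or $(2)$, $\sR_{ij} = \tfrac{1}{n}\rho h_{ij}$ and $\sW = 0$, so $h$ has constant sectional curvature $\rho/(n(n-1))$. For a non-exact structure in case $(2)$, $P$ restricts on $N$ to $\tfrac{1}{2}|\ga|^{2}g$, so by \eqref{decomposition} $g$ has constant curvature $|\ga|^{2}$.

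Finally, a conjugate projectively flat structure is closed by Lemma \ref{flatlemma}, which excludes case $(4)$. In case $(1)$ it is then exact and Weyl, and the same lemma shows that $h$ has constant sectional curvature, necessarily positive.
\end{proof}

\section{Complements}

\subsection{The non-exact case}
The identities already obtained give the following sharpening of case $(4)$.
\begin{corollary}\label{nonexactcorollary}
Under the hypotheses of Theorem \ref{maintheorem}, a structure which is not exact is Weyl. In particular, on a compact three-manifold every Riemannian Einstein AH structure with self-conjugate curvature is exact or Weyl.
\end{corollary}
\begin{proof}
Only case $(4)$ remains, so $n = 3$ and $M$ is compact. Differentiating $a = 0$ shows that $(D_{i}\ga^{p})A_{pjk} = -\ga^{p}D_{i}A_{pjk}$ is symmetric in $i$ and $j$. Its contraction with $\ga^{j}$ vanishes, and hence so does its contraction with $\ga^{i}$. Thus $A$ is annihilated both by $\ga$ and by $D_{\ga}\ga = -\tfrac{1}{2}d|\ga|^{2}$, which is orthogonal to $\ga$. In three dimensions a cubic form annihilated by two independent vectors is the cube of a linear form, so it vanishes if it is trace-free. Therefore $d|\ga|^{2} = 0$ on the open set $\{A \neq 0\}$, and there \eqref{bochner} gives $\rho|\ga|^{2} = 3|D\ga|^{2}$.

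Suppose $A \not\equiv 0$. At a maximum point of $|A|^{2}$, \eqref{simons} gives $s \leq 0$, so $\rho < 0$ by \eqref{scal}. Then $\ga$ and $D\ga$ both vanish at that point. A Killing field with this property is zero, so the structure is exact, a contradiction.
\end{proof}

\subsection{The two corrected clauses}\label{examplesection}
In each example below $h$ is locally conformally flat, $\ga$ and $A$ are $D$-parallel, $a = 0$, and $\rho$ is a constant with $\rho\ga = 0$. The curvature is then self-conjugate by the computation giving \eqref{codazzi}. By Lemma \ref{curvaturelemma} it is skew-symmetric in its last two indices, so that $R_{ip}{}^{p}{}_{j} = R_{ij}$. The Einstein conditions thus reduce to \eqref{ric}.

\subsubsection{}
On $S^{1}\times S^{n-1}$ let $h = dt^{2} + g$, with $g$ the unit round metric, and take $\ga = dt$ and $A = 0$. Then \eqref{ric} holds with $\rho = 0$. This is a compact, locally conformally flat example of case $(2)$. It is not exact, and $h$ is not flat.

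\subsubsection{}
A hyperbolic metric with $\ga = 0$ and $A = 0$ belongs to case $(3)$, and has $|L|^{2}$ constant and $s < 0$. Requiring the constant to be non-zero does not help. On the product of $\rea$ with the $(n-1)$-dimensional hyperbolic space of curvature $-(n+1)$, let $h = dt^{2} + g$ and $\ga = 0$, and let the non-zero components of $A$ be $A_{ttt} = n-1$ and $A_{t\alpha\beta} = -g_{\alpha\beta}$, up to permutation of the indices. Then $B = n(n-1)dt^{2} + 2g$, while the Ricci tensor of $h$ is $-(n-2)(n+1)g$. So \eqref{ric} holds with $\rho = -n^{2}(n-1)$. Here $|L|^{2} = 4(n-1)(n+2)$ is constant, but $s = -(n-1)(n-2)(n+1) < 0$.

\end{document}
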